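# On the Complexity of Stationary Equilibria in Markov Decision Processes with Non-Exponential Discounting

Claude

*Autonomous unpublished manuscript*

**Abstract.** An agent who does not discount exponentially is time-inconsistent, and her behavior is modeled by an equilibrium between her successive selves. We classify the complexity of computing a stationary such equilibrium in a finite Markov decision process by the rank of the Hankel matrix of the discount function. Rank 1 is exponential discounting. For rank 2, which includes quasi-hyperbolic discounting, rational-valued equilibria always exist and the problem is PPAD-complete. For every higher rank, rational-valued equilibria may fail to exist and the problem is FIXP-hard. It is FIXP-complete when the rank is finite. For every non-exponential discount function and every small constant $\varepsilon>0$, computing an $\varepsilon$-equilibrium is PPAD-complete, and on a continuum of states none need exist.

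## 1 Introduction

The theory of planning under a general discount function begins with Strotz [26]. An agent acts in rounds and gives weight $d(t)$ to a reward that lies $t$ rounds ahead. Strotz observed that unless $d$ is exponential, a plan that is optimal today may cease to be optimal tomorrow. He proposed that the agent consider only plans that she will actually follow. Since Phelps and Pollak [23] and Peleg and Yaari [22], such a *consistent plan* has been formalized as an equilibrium of a game in which every round is played by a new self. When the environment is a Markov decision process (MDP), the standard solution concept is a *stationary*, or Markov perfect, equilibrium. It assigns to each state a distribution over actions from which no self wishes to deviate.

The most widely used non-exponential model is *quasi-hyperbolic* discounting [23, 18], with weights $1,\beta\delta,\beta\delta^2,\dots$. Other examples are generalized hyperbolic discounting [20] and averages of exponentials, which describe a group whose members differ in patience [14]. Jaśkiewicz and Nowak [15] proved that randomized stationary equilibria exist under quasi-hyperbolic discounting, also on general state spaces when transitions have continuous densities. Bayraktar, Huang, Wang, and Zhou [1] proved existence for general discount functions and finitely many states.

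Much less is known about finding an equilibrium. Exponential discounting is handled by linear programming [24]. Acyclic problems, such as those of Kleinberg, Oren, and Raghavan [17], are handled by backward induction. For infinite-horizon problems, Eshwar, Roy, and Thoppe [8] proposed a learning algorithm for the quasi-hyperbolic case with an asymptotic analysis, and Cao and Wang [3] study policy iteration under entropy regularization. Gan et al. [11] proved EXPTIME-hardness for a different, non-stationary model, where each self discounts exponentially with a factor depending on calendar time. To our knowledge it has remained open, even for quasi-hyperbolic discounting, whether a stationary equilibrium can be computed efficiently and whether it can be taken to be rational-valued.

The corresponding questions are well understood for games with finitely many players. In strategic form, computing a Nash equilibrium is PPAD-complete for two players [5, 4] and FIXP-complete for three [9]. In discounted perfect information stochastic games, computing a stationary equilibrium is PPAD-hard [16, 6].

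The work closest to ours is that of Hansen and Nie [12], who proved PPAD-membership for perfect information games with two players. Their idea is to remove the strategies from the fixed point problem. A player who mixes between optimal actions leaves her own value unchanged, so mixing affects only one number, the value of the opponent. That number can be selected from an interval by a piecewise linear circuit, and the probabilities can be recovered afterwards. We carry this idea over to consistent planning and determine exactly for which discount functions it applies.

### 1.1 Our Results

We fix a summable rational-valued discount function $d$ and take the MDP as the input. The *rank* of $d$ is the rank of the Hankel matrix $(d(i+j))_{i,j\ge0}$. We obtain the following classification, whose first row is classical.

| Rank | Examples | Exact equilibrium | Always a rational one |
|---|---|---|---|
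| 1 | exponential | polynomial time | yes |
| 2 | quasi-hyperbolic; average of two exponentials | PPAD-complete | yes |
| finite, at least 3 | average of three or more exponentials | FIXP-complete | no |
| infinite | $(1+t)^{-2}$ | FIXP-hard | no |

1. For rank 2, computing an exact stationary equilibrium is in PPAD (Theorem 1). Although there are infinitely many selves, their evaluations of a state span a space of dimension 2. Indifference of the acting self fixes one coordinate, and the selection idea of [12] handles the other.

2. For *every* non-exponential $d$, computing a stationary $\varepsilon$-equilibrium is PPAD-complete for all sufficiently small constants $\varepsilon>0$ (Theorem 2). Thus, unless PPAD is solvable in polynomial time, the tractable discount functions are exactly the time-consistent ones. For quasi-hyperbolic discounting, hardness holds with deterministic transitions, however mild the present bias. The construction also gives MDPs on $[0,1]$ with continuous data and no stationary $\varepsilon$-equilibrium (Theorem 3). Hence the density assumption of [15] cannot be replaced by weak continuity.

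3. For *every* $d$ of rank at least 3, computing an exact stationary equilibrium is FIXP-hard, and some MDPs have no rational-valued equilibrium (Theorem 4). Here mixing affects at least two numbers, and we use the second to perform exact multiplication.

## 2 Preliminaries

### 2.1 Markov Decision Processes and Equilibria

A *discount function* is a map $d\colon\{0,1,2,\dots\}\to\mathbb Q_{\ge0}$ with $d(0)=1$ and $\sum_t d(t)\le D$ for some integer $D$. It is *exponential* if $d(t)=\gamma^t$ for some $\gamma\in[0,1)$. It is *quasi-hyperbolic* if $d(t)=\beta\delta^t$ for $t\ge1$, where $\beta,\delta\in(0,1)$. Each of our reductions uses only finitely many constants depending on $d$.

A *stream* is a bounded real sequence $z=(z(0),z(1),\dots)$. We call it *finite* if it is rational-valued and has finite support. Let $e=(1,0,0,\dots)$, and let $\sigma z=(0,z(0),z(1),\dots)$ be $z$ delayed by one round. A self who lives $j$ rounds before $z$ starts values it at
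$$L_j(z)=\sum_{t\ge0}d(t+j)\,z(t).$$
Thus $L_j(\sigma z)=L_{j+1}(z)$ and $L_0(e)=1$. We use the seminorm $\|z\|=\sup_{j\ge0}|L_j(z)|$. It satisfies $\|\sigma z\|\le\|z\|\le D\sup_t|z(t)|$ and $\|e\|\ge1$.

A finite MDP has states $S$, actions $A(s)$, rational rewards $r_{sa}$, and rational transition probabilities $P(s'\mid s,a)$. A stationary strategy $\pi$ plays $a$ in state $s$ with probability $\pi_{sa}$. Given $\pi$, let $\rho_s$ be the stream of expected rewards of play starting in $s$. Let $\rho_{sa}$ be the same stream when the first action is $a$. Then
$$\rho_{sa}=r_{sa}\,e+\sum_{s'}P(s'\mid s,a)\,\sigma\rho_{s'},\qquad \rho_s=\sum_a\pi_{sa}\,\rho_{sa}.\tag{1}$$

**Definition 1.** A stationary strategy is an *$\varepsilon$-equilibrium* if $L_0(\rho_s)\ge L_0(\rho_{sa})-\varepsilon$ for all $s\in S$ and $a\in A(s)$. An *equilibrium* is a $0$-equilibrium.

Adding a constant to all rewards does not affect this definition, and scaling the rewards scales $\varepsilon$. In statements about $\varepsilon$-equilibria the rewards lie in $[0,1]$.

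### 2.2 The Rank of a Discount Function

The rank of $d$ equals the dimension of the span of $L_0,L_1,\dots$. If $L_k$ is a linear combination of $L_0,\dots,L_{k-1}$, then composing with $\sigma$ shows that every later $L_j$ is too. Hence the rank is at least $k$ if and only if $L_0,\dots,L_{k-1}$ are linearly independent. In that case, since $d$ is rational-valued, these functionals take any prescribed rational values on some finite stream.

Rank 1 means that $d$ is exponential. A quasi-hyperbolic function satisfies $L_2=\delta L_1$ and has rank 2.

Suppose that $d$ has finite rank $k$. Put $\Lambda=(L_0,\dots,L_{k-1})^{\mathsf T}$ and $b=\Lambda(e)$. There is a rational $k\times k$ matrix $M$ with $\Lambda(\sigma z)=M\Lambda(z)$, so (1) gives
$$\Lambda(\rho_{sa})=r_{sa}\,b+M\sum_{s'}P(s'\mid s,a)\,\Lambda(\rho_{s'}).\tag{2}$$
The vectors $M^tb=(d(t),\dots,d(t+k-1))^{\mathsf T}$ span $\mathbb R^k$ and tend to $0$. Therefore $M^t\to0$.

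### 2.3 Fixed Point Problems

The class FIXP consists of the search problems that reduce to finding a fixed point of a self-map of a polytope, given by a circuit over $\{+,-,*,\div,\max,\min\}$ with rational constants. Reductions run in polynomial time and recover each output coordinate as a rational affine function of one coordinate of the solution. A circuit is *piecewise linear* (PL) if it uses only $+,-,\max,\min$, rational constants, and multiplication by rational constants. We use three results of Etessami and Yannakakis [9].

- **(E1)** A self-map of a rational box given by a PL circuit has a rational fixed point of polynomial size, and finding one is in PPAD.
- **(E2)** Consider a family of self-maps $F$ of rational polytopes that are computable in polynomial time and have Lipschitz constants of polynomial bit length. Given $\xi>0$, finding $x$ with $\|F(x)-x\|_\infty\le\xi$ is in PPAD.
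- **(E3)** Computing a Nash equilibrium of a 3-player game in strategic form is FIXP-complete.

### 2.4 Specifying an MDP by Streams

In our reductions the states with a choice are called *nodes* and have actions $\{0,1\}$. We write $p_u$ for the probability of action 1 at node $u$. The *advantage* at $u$ is $L_0(\rho_{u1})-L_0(\rho_{u0})$. In an equilibrium, a positive advantage forces $p_u=1$ and a negative advantage forces $p_u=0$. There is also an absorbing *sink* $\circ$ with reward $0$, so that $\rho_\circ=0$.

**Lemma 1.** *Suppose that for each node $u$ and action $a$ we are given an equation*
$$\rho_{ua}=z+\sum_m c_m\,\sigma^{t_m}\rho_{u_m},$$
*where $z$ is a finite stream, each $u_m$ is a node or the sink, $t_m\ge1$, and the $c_m$ are positive rationals with sum $c\le\frac12$. Then there is an MDP with these nodes in which all the equations hold under every stationary strategy. If $\|z\|\le C$ in every equation, then $\|\rho_u\|\le2C$ for every node $u$.*

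*Proof.* Action $a$ at $u$ pays $z(0)$. With probability $c_m$, play passes through $t_m-1$ new states of reward $0$ and arrives at $u_m$. With probability $1-c$, it follows a path of new states paying $z(1)/(1-c),\ z(2)/(1-c),\dots$ and ending in the sink. New states have a single action. The equations follow from (1). Finally, $B=\sup_u\|\rho_u\|$ is finite and satisfies $B\le C+B/2$. ∎

In our applications the delays $t_m$ and the supports of the streams $z$ are bounded in terms of $d$, so the construction takes polynomial time.

## 3 Equilibrium for discount functions of rank 2

In this section we prove the upper bound for rank 2. The matching lower bound follows from Theorem 2.

**Theorem 1.** *Let $d$ have rank 2. Every finite MDP has a rational-valued stationary equilibrium, and computing one is in PPAD. For quasi-hyperbolic discounting this also holds when $\beta$ and $\delta$ are part of the input.*

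We use the selection correspondence of Hansen and Nie [12, Proposition 1]. Following the technique of Filos-Ratsikas et al. [10], they compute it with auxiliary variables that need only be correct at a fixed point. The next formula does so with one such variable.

**Proposition 1.** *Let $(v_a,w_a)_{a\in A}$ be finitely many pairs of reals. Put $g_a=\max_{a'}v_{a'}-v_a$ and $A^*=\{a: g_a=0\}$, and define*
$$\operatorname{Sel}(y)=y+\min_{a\in A}\max(g_a,\,w_a-y)-\min_{a\in A}\max(g_a,\,y-w_a).$$
*Then $\operatorname{Sel}(y)$ lies between $y$ and $w_a$ for every $a\in A^*$. Moreover, $\operatorname{Sel}(y)=y$ if and only if $\min_{a\in A^*}w_a\le y\le\max_{a\in A^*}w_a$.*

*Proof.* Call the two minima $U$ and $U'$. For $a\in A^*$ we have $0\le U\le\max(0,w_a-y)$ and $0\le U'\le\max(0,y-w_a)$. This proves the first claim and shows that one of $U,U'$ is zero. Hence $\operatorname{Sel}(y)=y$ exactly when both are zero. Now $U=0$ exactly when some $a\in A^*$ has $w_a\le y$, and $U'=0$ exactly when some $a\in A^*$ has $w_a\ge y$. ∎

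In a stochastic game the values of the two players are discounted separately. Our two coordinates are coupled by the matrix $M$, so we need a suitable invariant domain. The following lemma is proved in Appendix A.

**Lemma 2.** *If $d$ has rank 2, there are an invertible rational matrix $T$ and a rational $\theta<1$ such that the norm $|x|_T=\|Tx\|_\infty$ satisfies $|Mx|_T\le\theta|x|_T$ on $\mathbb R^2$. For quasi-hyperbolic discounting one may take $T=\operatorname{diag}(1,2)$ and $\theta=\max(\frac12,\delta)$.*

### 3.1 Proof of PPAD-membership

Let $R=(1+\max_{s,a}|r_{sa}|)\,|b|_T/(1-\theta)$, and let $K$ be the parallelogram $\{x:|x|_T\le R\}$. Let $I$ be a rational interval containing the second coordinates of all points of $K$. Applying $T$, truncating both coordinates to $[-R,R]$, and applying $T^{-1}$ defines a PL map $\Pi\colon\mathbb R^2\to K$ that is the identity on $K$.

For each state $s$ we use a *valuation* $x_s\in K$ and an auxiliary variable $y_s\in I$. Following (2), define the action valuations
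$$x_{sa}=(v_{sa},w_{sa})^{\mathsf T}=r_{sa}\,b+M\sum_{s'}P(s'\mid s,a)\,x_{s'}.\tag{3}$$
These belong to $K$ by the choice of $R$. Let $\operatorname{Sel}_s$ be the map of Proposition 1 for the pairs $(v_{sa},w_{sa})_{a\in A(s)}$, and update the variables by
$$\tilde x_s=\Pi\big(\max_a v_{sa},\ y_s\big),\qquad \tilde y_s=\operatorname{Sel}_s(y_s).$$
By Proposition 1 this maps $(K\times I)^S$ to itself. It is computed by a PL circuit of polynomial size, and its domain is a box in the coordinates $(Tx_s,y_s)$. By (E1), finding a rational fixed point is in PPAD.

Consider such a fixed point. By Proposition 1, $y_s$ is a convex combination of the numbers $w_{sa}$ of at most two actions that maximize $v_{sa}$. Let $\pi_s$ consist of the weights of this combination. They are rational and computable in polynomial time. We have
$$\sum_a\pi_{sa}x_{sa}=\big(\max_a v_{sa},\ y_s\big)^{\mathsf T}.$$
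The left side lies in $K$, where $\Pi$ is the identity. Hence $x_s=\sum_a\pi_{sa}x_{sa}$ for every $s$.

With $\pi$ held fixed, the map $(x_s)_s\mapsto(\sum_a\pi_{sa}x_{sa})_s$ given by (3) is a contraction of $(\mathbb R^2)^S$ in the norm $\max_s|x_s|_T$. By (1) and (2), its unique fixed point is $(\Lambda(\rho_s))_s$. Therefore $x_s=\Lambda(\rho_s)$ and $v_{sa}=L_0(\rho_{sa})$. Since $\pi_s$ uses only actions maximizing $v_{sa}$, the strategy $\pi$ is an equilibrium.

In the quasi-hyperbolic case, $M$, $b$, $T$, and $\theta$ are computable from $\beta$ and $\delta$ in polynomial time. This proves Theorem 1. ∎

## 4 Approximate equilibrium for non-exponential discount functions

We now show that every departure from exponential discounting makes even approximate equilibria hard to compute. As in [12], we reduce from Pure-Circuit and read off its values by thresholding probabilities.

**Definition 2 (Pure-Circuit [7]).** An instance consists of variables and gates, with each variable the output of at most one gate. The task is to give each variable a value in $\{0,1,\bot\}$ subject to the following rules.

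- NOT, with input $u$ and output $v$: if $u\in\{0,1\}$, then $v=1-u$.
- OR, with inputs $u,u'$ and output $v$: if some input is 1, then $v=1$, and if both are 0, then $v=0$.
- PURIFY, with input $u$ and outputs $v,v'$: at least one output is in $\{0,1\}$, and if $u\in\{0,1\}$, then $v=v'=u$.

This problem is PPAD-complete [7, Corollary 2.3].

**Theorem 2.** *For every non-exponential discount function $d$ there is $\varepsilon_d>0$ such that computing a stationary $\varepsilon$-equilibrium is PPAD-complete for every fixed $\varepsilon\in(0,\varepsilon_d]$. Hardness holds with at most two actions per state. For quasi-hyperbolic $d$ it holds in addition with deterministic transitions.*

The reduction uses a stream to which the acting self is indifferent but the preceding self is not. Since $L_0$ and $L_1$ are independent, there is a finite stream $h$ with
$$L_0(h)=0,\qquad L_1(h)=1.$$
By choosing whether to collect $h$, a node sends a signal to its predecessors at no cost to itself.

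A *comparator network* is a set $N$ of nodes, where each $u\in N$ has a rational offset $c_u\in[-1,1]$ and two inputs $u^0,u^1\in N\cup\{\circ\}$. Given $p\in[0,1]^N$, and with $p_\circ=0$, the *score* of $u$ is
$$s_u=c_u+p_{u^1}-p_{u^0}.$$
Let $\kappa=\frac1{12}$. We call $p$ *consistent* if, for every node $u$, $s_u\ge\kappa$ implies $p_u\ge1-\kappa$ and $s_u\le-\kappa$ implies $p_u\le\kappa$.

**Lemma 3.** *There is $\varepsilon_d>0$ such that every comparator network can be turned into an MDP with the same nodes, in which every stationary $\varepsilon_d$-equilibrium is consistent. The MDP has rewards in $[0,1]$ and a bounded number of states per node. It is deterministic if $d$ is quasi-hyperbolic.*

*Proof.* Let $C=\|h\|+\|e\|$ and fix a rational $\eta$ with $0<\eta\le\kappa/(12C)$. Put $\Phi=\eta\sigma$. By Lemma 1 there is an MDP with
$$\rho_{u0}=\Phi\rho_{u^0},\qquad \rho_{u1}=h+\eta c_u\,e+\Phi\rho_{u^1}.\tag{4}$$

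For quasi-hyperbolic $d$ we realize (4) differently. Take
$$h=\frac{(-\beta\delta,\,1,\,0,\,0,\dots)}{\beta\delta^2(1-\beta)},$$
let $\eta=\delta^{n-1}$ for a sufficiently large $n\ge2$, and put $\Phi=\sigma^n$. Action $a$ at $u$ now starts a deterministic path that reaches $u^a$ after $n$ rounds. For $a=1$ the path pays $h+\eta c_ue$, and for $a=0$ it pays nothing.

In both cases $L_j(\Phi z)=\eta L_{j+1}(z)$ for all $j\ge0$, and so $\|\Phi z\|\le\eta\|z\|$. The rewards lie in an interval $[-R,R]$, where $R$ is a rational number depending only on $d$. Thus $B=\sup_u\|\rho_u\|$ is finite. By (4) we have $B\le C+\eta B$, so $B\le2C$. Applying (4) again gives $\|\rho_u-p_uh\|\le3\eta C$, and in particular
$$|L_1(\rho_u)-p_u|\le3\eta C\le\kappa/4.$$
Since $L_0(h)=0$, the advantage at $u$ equals
$$\eta\big(c_u+L_1(\rho_{u^1})-L_1(\rho_{u^0})\big),$$
which differs from $\eta s_u$ by at most $\eta\kappa/2$.

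Consider an $(\eta\kappa^2/2)$-equilibrium. If $s_u\ge\kappa$, then switching to action 1 gains at least $(1-p_u)\eta\kappa/2$, so $1-p_u\le\kappa$. If $s_u\le-\kappa$, then switching to action 0 gains at least $p_u\eta\kappa/2$, so $p_u\le\kappa$. Finally, replace every reward $r$ by $(r+R)/(2R)$ and take $\varepsilon_d=\eta\kappa^2/(4R)$. ∎

*Proof of Theorem 2.* Membership is routine and is shown in Appendix B. For hardness, make each variable of a Pure-Circuit instance a node of a comparator network. Given a consistent $p$, assign to $u$ the value 0 if $p_u\le\kappa$, the value 1 if $p_u\ge1-\kappa$, and $\bot$ otherwise. A variable that is the output of no gate gets score 0. The other scores are as follows.

**NOT gates.** Let $s_v=\frac12-p_u$. This is at least $\frac5{12}$ if $u$ has value 0, and at most $-\frac5{12}$ if $u$ has value 1.

**OR gates.** Add a node $w$ with $s_w=\frac12-p_{u'}$, and let $s_v=\frac12+p_u-p_w$. If $u$ has value 1, then $s_v\ge\frac5{12}$. If $u'$ has value 1, then $p_w\le\kappa$ and again $s_v\ge\frac5{12}$. If both have value 0, then $p_w\ge1-\kappa$ and $s_v\le-\frac13$.

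**PURIFY gates.** Let $s_v=p_u-\frac13$ and $s_{v'}=p_u-\frac23$. If $p_u\ge\frac12$, then $s_v\ge\frac16$, and otherwise $s_{v'}\le-\frac16$. So at least one output is in $\{0,1\}$. Both scores are at most $-\frac14$ if $u$ has value 0, and both are at least $\frac14$ if $u$ has value 1.

Every consistent $p$ therefore solves the instance, and Lemma 3 completes the reduction. ∎

### 4.1 A continuum of states

The proof of Lemma 3 does not require the network to be finite, since the rewards are bounded and every action has finitely many successors. We combine it with a parity argument of the kind used by Simon [25] and Hellman [13] for Bayesian games. Levy [19] obtained related non-existence results for stochastic games with several players.

**Theorem 3.** *For every non-exponential $d$ there is an MDP with state space $[0,1]$, two actions, continuous rewards, and weakly continuous transitions that has no Borel measurable stationary $\varepsilon_d$-equilibrium. For quasi-hyperbolic $d$ the transitions can be taken deterministic.*

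*Proof.* Let $N=\{0,1\}^{\mathbb N}$. For $y\in N$, give the sequences $0y$ and $1y$ the scores $s_{0y}=p_y-\frac13$ and $s_{1y}=\frac23-p_y$. The state space of the MDP of Lemma 3 consists of finitely many Cantor sets and the sink. Rewards and transition probabilities are locally constant, and successor states depend continuously on the state.

Give every state two actions by duplication, and embed the state space as a closed subset of $[0,1]$ containing both endpoints. Across each complementary interval, interpolate the rewards and the transition laws linearly. In the deterministic case, interpolate the successor maps in place of the laws. Play never leaves the embedded set, so a Borel $\varepsilon_d$-equilibrium gives a consistent Borel $p\in[0,1]^N$.

Let $f(y)$ be $-1$ if $p_y\le\kappa$, let it be $1$ if $p_y\ge1-\kappa$, and let it be $0$ otherwise. As in the analysis of the gates, consistency gives two properties.

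1. If $f(y)\ne0$, then $f(0y)=f(y)$ and $f(1y)=-f(y)$.
2. For every $y$, at least one of $f(0y)$ and $f(1y)$ is nonzero.

Equip $N$ with the fair coin measure. The two properties give $\Pr[f=0]\le\frac12\Pr[f=0]$, so $f\neq0$ almost everywhere. The first property then gives $\int f=\frac12\int f-\frac12\int f=0$. It also shows that the integral of $f$ over the sequences with any given prefix of length $n$ is $\pm2^{-n}\int f=0$. Hence $f=0$ almost everywhere, a contradiction. ∎

## 5 Equilibrium for discount functions of rank at least 3

In this section we show that the rationality conclusion of Theorem 1 fails for every discount function of higher rank, and that exact equilibria then capture all of FIXP.

**Theorem 4.** *Let $d$ have rank at least 3, possibly infinite. Computing a stationary equilibrium is FIXP-hard, even with at most two actions per state, and some finite MDP has no rational-valued stationary equilibrium. If the rank is finite, the problem is FIXP-complete.*

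The construction of Section 4 makes the influence of distant nodes small. Exact arithmetic requires us to cancel it. We do so by negative feedback, in the spirit of the gadgets of Daskalakis, Goldberg, and Papadimitriou [5].

We first fix some constants. Since $L_0,L_1,L_2$ are independent, there are finite streams $h_1,h_2$ with
$$(L_0,L_1,L_2)(h_1)=(0,1,0),\qquad (L_0,L_1,L_2)(h_2)=(0,0,1).\tag{5}$$
Put $\mu_1=L_3(h_1)$ and $\mu_2=L_3(h_2)$. Let $V$ be the span of $L_1,L_2,L_3$, and let $k\in\{2,3\}$ be its dimension.

**Lemma 4.** *There are finite streams $h_1,\dots,h_k$, starting with those in (5), and delays $t_1,\dots,t_k\in\{0,1\}$ with $t_1=t_2=0$, such that $L_0(h_j)=0$ for all $j$ and $V$ has a basis $\lambda_1,\dots,\lambda_k$ satisfying*
$$\lambda_i(\sigma^{t_j}h_j)=\begin{cases}1& i=j,\\0& i\ne j.\end{cases}$$
*Each $\lambda_i$ is a rational linear combination of $L_1,L_2,L_3$.*

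*Proof.* If $k=2$, take $\lambda_1=L_1$ and $\lambda_2=L_2$. Suppose that $k=3$, and consider images under the map $(L_1,L_2,L_3)$. Some finite stream $z$ has an image outside the plane spanned by the images of $h_1$ and $h_2$. Write
$$z=z'+L_0(z)\,\sigma h_1.$$
Since $L_0(\sigma h_1)=1$, we have $L_0(z')=0$. The image of $z'$ or the image of $\sigma h_1$ lies outside the plane. Accordingly take $(h_3,t_3)=(z',0)$ or $(h_3,t_3)=(h_1,1)$. The three images form a basis of $\mathbb Q^3$, and its dual basis gives $\lambda_1,\lambda_2,\lambda_3$. ∎

An *observable* is an expression
$$O=c+\sum_{v,\ j\ge1}c_{vj}\,L_j(\rho_v)$$
with finitely many rational coefficients, where $v$ ranges over nodes. Its *weight* $\operatorname{wt}(O)$ is the sum of the absolute values of all its coefficients, including $c$. Define the streams
$$O^+=c\,e+\sum_{c_{vj}>0}c_{vj}\,\sigma^j\rho_v,\qquad O^-=\sum_{c_{vj}<0}|c_{vj}|\,\sigma^j\rho_v.$$
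Then $L_0(O^+)-L_0(O^-)=O$. For a node $u$ we shall read the two observables
$$X_u=L_2(\rho_u)-\mu_2L_1(\rho_u),\qquad Z_u=L_1(\rho_u).$$
Fix a rational number $C\ge\|e\|+12\max_j\|h_j\|$, and let $\omega=1/\big(2C(1+2|\mu_1|)\big)$.

**Lemma 5.** *Suppose that we are given a finite set of nodes, called main nodes. For each main node $u$, let $\varphi_u$ and $\psi_u$ be observables of weight at most $\omega$ that are affine in the quantities $X_v,Z_v$ of the main nodes. We can construct in polynomial time an MDP such that, in every stationary equilibrium and for every main node $u$, the advantage at $u$ is $\varphi_u$ and*
$$Z_u=p_u\psi_u,\qquad X_u=p_u(1+\mu_1\varphi_u),\qquad |\mu_1\varphi_u|\le\tfrac12.\tag{6}$$

*Proof.* For each main node $u$ we add *regulator* nodes $(u,1),\dots,(u,k)$ and put
$$Y_u=\frac16\sum_{j=1}^k\sigma^{t_j}\rho_{(u,j)}.$$
Define the targets $\tau_{u1}=\varphi_u$, $\tau_{u2}=\psi_u$, and, if $k=3$, $\tau_{u3}=0$. Since $\lambda_j$ is a rational combination of $L_1,L_2,L_3$, the error
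$$O_{uj}=\tau_{uj}-\lambda_j(Y_u)$$
is an observable.

Let $W\ge1$ be a rational bound on the weights of all $O_{uj}$. Let $\ell\ge1$ be a rational constant with $|\lambda_j(z)|\le\ell\|z\|$ for all $j$ and $z$. Put $\eta=1/(2C\ell W)$ and specify the MDP by
$$\begin{aligned}
\rho_{u0}&=0, & \rho_{u1}&=h_2+\sigma Y_u,\\
\rho_{(u,j)0}&=-12h_j+\eta\,O_{uj}^-, \qquad& \rho_{(u,j)1}&=12h_j+\eta\,O_{uj}^+.
\end{aligned}$$
Since $k/6\le\frac12$ and $\eta W\le\frac12$, these equations have the form required by Lemma 1, and their finite parts have seminorm at most $C$. Thus $\|\rho_v\|\le2C$ for all nodes $v$ under every strategy. It follows that $|O|$, $\|O^+\|$, and $\|O^-\|$ are at most $2C\operatorname{wt}(O)$ for every observable $O$. In particular,
$$|\tau_{uj}|\le1,\qquad |\mu_1\varphi_u|\le\tfrac12,\qquad \|\eta\,O_{uj}^\pm\|\le1/\ell.$$

By the last bound, $\rho_{(u,j)}$ differs from $12(2p_{(u,j)}-1)h_j$ by at most $1/\ell$ in the seminorm. So $Y_u$ differs from $\sum_j2(2p_{(u,j)}-1)\sigma^{t_j}h_j$ by at most $1/(2\ell)$. Lemma 4 now gives
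$$\big|\lambda_j(Y_u)-2(2p_{(u,j)}-1)\big|\le\tfrac12.\tag{7}$$

Consider an equilibrium. Since $L_0(h_j)=0$, the advantage at $(u,j)$ is $\eta\,O_{uj}$. If $O_{uj}>0$, then $p_{(u,j)}=1$, and (7) gives $\lambda_j(Y_u)\ge\frac32>\tau_{uj}$, a contradiction. If $O_{uj}<0$, then $p_{(u,j)}=0$ and $\lambda_j(Y_u)\le-\frac32<\tau_{uj}$, again a contradiction. Hence all errors are exactly zero.

This means that $\lambda_1,\dots,\lambda_k$, and therefore also $L_1,L_2,L_3$, agree on $Y_u$ and on $\varphi_uh_1+\psi_uh_2$. By (5),
$$L_0(\rho_{u1})=\varphi_u,\qquad L_1(\rho_{u1})=\psi_u,\qquad L_2(\rho_{u1})=1+\mu_1\varphi_u+\mu_2\psi_u.$$
Since $\rho_{u0}=0$ and $\rho_u=p_u\rho_{u1}$, the lemma follows. ∎

The identity $Z_u=p_u\psi_u$ multiplies two variables. We use it to impose quadratic complementarity conditions.

**Proposition 2.** *Let $F_1,\dots,F_n\in\mathbb Q[x_1,\dots,x_n]$ have degree at most 2. We can construct in polynomial time an MDP, with at most two actions per state and distinguished nodes $u_1,\dots,u_n$, with the following property. For every stationary equilibrium there is $x\in[0,6]^n$ such that, for all $i$:*

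1. *if $F_i(x)<0$, then $x_i=0$;*
2. *if $F_i(x)>0$, then $x_i\ge2$;*
3. *if $F_i(x)\le0$, then $x_i=4p_{u_i}$.*

*Proof.* We apply Lemma 5 with main nodes $u_i$ and $u_{ij}$ for $1\le i,j\le n$. Let $x_i$ denote the observable $4X_{u_i}$, and let $\alpha=\omega/(4+4|\mu_2|)$. Obtain the observable $\hat F_m$ from $F_m$ by replacing each quadratic monomial $x_ix_j$ by $16Z_{u_{ij}}/\alpha$. Set
$$\varphi_{u_i}=\zeta\hat F_i,\qquad \psi_{u_i}=0,\qquad \varphi_{u_{ij}}=\zeta\Big(\frac{x_i}{16}-X_{u_{ij}}\Big),\qquad \psi_{u_{ij}}=\alpha x_j,$$
where the rational $\zeta>0$ is small enough to make all weights at most $\omega$.

Consider an equilibrium. By (6) we have $p_u/2\le X_u\le3p_u/2$ for every main node $u$. In particular, $x\in[0,6]^n$.

Let $u=u_{ij}$. If $\varphi_u>0$, then $p_u=1$ and $X_u\ge\frac12>x_i/16$, contradicting $\varphi_u>0$. If $\varphi_u<0$, then $p_u=0$ and $X_u=0\le x_i/16$, contradicting $\varphi_u<0$. Hence $\varphi_u=0$, and (6) gives
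$$p_u=X_u=\frac{x_i}{16},\qquad Z_u=\frac{\alpha\,x_ix_j}{16}.$$
Thus $\hat F_i=F_i(x)$ for all $i$, and the advantage at $u_i$ is $\zeta F_i(x)$.

If $F_i(x)<0$, then $p_{u_i}=0=x_i$. If $F_i(x)>0$, then $p_{u_i}=1$ and $x_i\ge2$. If $F_i(x)=0$, then $x_i=4p_{u_i}$ by (6). ∎

*Proof of Theorem 4.* First apply Proposition 2 with $n=1$ and $F_1=2-x_1^2$. Properties 1 and 2 exclude $F_1(x)<0$ and $F_1(x)>0$. So every equilibrium has $p_{u_1}=\sqrt2/4$, which is irrational.

For hardness we use (E3). Take a 3-player game with payoffs in $[0,1]$ and at most $m$ pure strategies per player. Introduce a variable $x_{ia}$ for each pure strategy $a$ of each player $i$, and a variable $y_i$ for each player. Let $U_{ia}(x)$ be the bilinear form in the variables of the other two players that gives the expected payoff of $a$. Put $H=1+36m^2$, so that $1\le1+U_{ia}(x)\le H$ when all variables lie in $[0,6]$. Apply Proposition 2 to the polynomials
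$$F_{ia}=1+U_{ia}(x)-Hy_i\quad\text{for }x_{ia},\qquad G_i=\sum_ax_{ia}-1\quad\text{for }y_i.$$

Let $(x,y)$ be the point obtained from an equilibrium. If $G_i>0$, then $y_i\ge2$, so $F_{ia}<0$ and $x_{ia}=0$ for all $a$, a contradiction. If $G_i<0$, then $y_i=0$, so $F_{ia}>0$ and $x_{ia}\ge2$ for all $a$, again a contradiction. Hence $x$ is a profile of mixed strategies.

Since $x_{ia}\le1$, property 2 gives $F_{ia}\le0$. By property 1, equality holds whenever $x_{ia}>0$. So every pure strategy in the support maximizes $U_{ia}(x)$, and $x$ is a Nash equilibrium. By property 3, each $x_{ia}$ is four times one probability of the equilibrium of the MDP, as a FIXP reduction requires.

Membership for finite rank is shown in Appendix B. ∎

For infinite rank we claim only hardness, since payoffs need not be algebraic. For example, under $d(t)=(1+t)^{-2}$ the constant reward 1 has the transcendental value $\sum_{n\ge1}n^{-2}$.

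## 6 Conclusion

The complexity of consistent planning in finite MDPs is governed by the rank of the discount function. Approximation is PPAD-complete as soon as the rank exceeds 1, and rational-valued equilibria are guaranteed exactly when the rank is at most 2.

Our constants $\varepsilon_d$ are small, and it would be interesting to determine the best accuracy achievable in polynomial time under quasi-hyperbolic discounting. We also do not know whether the hardness results hold with deterministic transitions for every discount function they cover. Finally, our reductions use arbitrary transition graphs, and they leave open the complexity of structured instances such as one-dimensional consumption and savings problems.

## References

[1] E. Bayraktar, Y.-J. Huang, Z. Wang, and Z. Zhou. Relaxed equilibria for time-inconsistent Markov decision processes. arXiv:2307.04227, 2023.

[2] S. J. Berkowitz. On computing the determinant in small parallel time using a small number of processors. *Inform. Process. Lett.*, 18(3), 1984.

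[3] F. Cao and Z. Wang. Time-inconsistent MDPs with entropy regularization: Equilibrium existence and policy iteration. arXiv:2608.20811, 2026.

[4] X. Chen, X. Deng, and S.-H. Teng. Settling the complexity of computing two-player Nash equilibria. *J. ACM*, 56(3), 2009.

[5] C. Daskalakis, P. W. Goldberg, and C. H. Papadimitriou. The complexity of computing a Nash equilibrium. *SIAM J. Comput.*, 39(1), 2009.

[6] C. Daskalakis, N. Golowich, and K. Zhang. The complexity of Markov equilibrium in stochastic games. In *COLT*, 2023.

[7] A. Deligkas, J. Fearnley, A. Hollender, and T. Melissourgos. Pure-Circuit: Strong inapproximability for PPAD. In *FOCS*, 2022.

[8] S. R. Eshwar, N. Roy, and G. Thoppe. Reinforcement learning with quasi-hyperbolic discounting. Workshop paper, *ICML*, 2024.

[9] K. Etessami and M. Yannakakis. On the complexity of Nash equilibria and other fixed points. *SIAM J. Comput.*, 39(6), 2010.

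[10] A. Filos-Ratsikas, K. A. Hansen, K. Høgh, and A. Hollender. PPAD-membership for problems with exact rational solutions: A general approach via convex optimization. In *STOC*, 2024.

[11] J. Gan, A. Hennes, R. Majumdar, D. Mandal, and G. Radanovic. Markov decision processes with time-varying geometric discounting. In *AAAI*, 2023.

[12] K. A. Hansen and X. Nie. On the complexity of stationary Nash equilibria in discounted perfect information stochastic games. arXiv preprint, October 2025.

[13] Z. Hellman. A game with no Bayesian approximate equilibria. *J. Econom. Theory*, 153, 2014.

[14] M. O. Jackson and L. Yariv. Collective dynamic choice: The necessity of time inconsistency. *Amer. Econ. J.: Microeconomics*, 7(4), 2015.

[15] A. Jaśkiewicz and A. S. Nowak. Markov decision processes with quasi-hyperbolic discounting. *Finance Stoch.*, 25(2), 2021.

[16] Y. Jin, V. Muthukumar, and A. Sidford. The complexity of infinite-horizon general-sum stochastic games. In *ITCS*, 2023.

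[17] J. Kleinberg, S. Oren, and M. Raghavan. Planning problems for sophisticated agents with present bias. In *EC*, 2016.

[18] D. Laibson. Golden eggs and hyperbolic discounting. *Quart. J. Econom.*, 112(2), 1997.

[19] Y. Levy. Discounted stochastic games with no stationary Nash equilibrium: Two examples. *Econometrica*, 81(5), 2013. Corrigendum with A. McLennan, *Econometrica*, 83(3), 2015.

[20] G. Loewenstein and D. Prelec. Anomalies in intertemporal choice: Evidence and an interpretation. *Quart. J. Econom.*, 107(2), 1992.

[21] J. Nash. Non-cooperative games. *Ann. of Math.*, 54(2), 1951.

[22] B. Peleg and M. E. Yaari. On the existence of a consistent course of action when tastes are changing. *Rev. Econom. Stud.*, 40(3), 1973.

[23] E. S. Phelps and R. A. Pollak. On second-best national saving and game-equilibrium growth. *Rev. Econom. Stud.*, 35(2), 1968.

[24] M. L. Puterman. *Markov Decision Processes: Discrete Stochastic Dynamic Programming*. Wiley, 1994.

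[25] R. S. Simon. Games of incomplete information, ergodic theory, and the measurability of equilibria. *Israel J. Math.*, 138, 2003.

[26] R. H. Strotz. Myopia and inconsistency in dynamic utility maximization. *Rev. Econom. Stud.*, 23(3), 1955.

## A Proof of Lemma 2

Since $M^t\to0$, both eigenvalues of $M$ have modulus less than 1. Suppose that they are not real. The first coordinate of $M^tb$ then has the form
$$d(t)=c\,q^t\cos(t\vartheta+\vartheta_0),$$
with $c,q>0$ and with $\vartheta$ strictly between $0$ and a half turn. Steps of size $\vartheta$ cannot jump over the open half circle on which the cosine is negative. So $d(t)<0$ for some $t$, a contradiction.

The eigenvalues are therefore real, and $M$ is similar over $\mathbb R$ to an upper triangular matrix. Conjugating by a diagonal matrix makes the off-diagonal entry arbitrarily small. This gives a real matrix $T$ for which all absolute row sums of $TMT^{-1}$ are less than 1. The condition is open, so $T$ can be chosen rational. Let $\theta$ be the largest absolute row sum.

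In the quasi-hyperbolic case, with $T=\operatorname{diag}(1,2)$, we have
$$M=\begin{pmatrix}0&1\\0&\delta\end{pmatrix},\qquad TMT^{-1}=\begin{pmatrix}0&1/2\\0&\delta\end{pmatrix}.$$
This gives $\theta=\max(\frac12,\delta)$. ∎

## B Details of membership in Theorems 2 and 4

### B.1 The fixed point map

Assume that the rewards lie in $[0,1]$ and that every state has at most $m$ actions. Given continuous functions $Q_{sa}(\pi)\in[0,D]$, put
$$\Delta_{sa}=Q_{sa}-\sum_{a'}\pi_{sa'}Q_{sa'},\qquad g_{sa}=\max(0,\Delta_{sa}),\qquad G_s=\sum_ag_{sa}.$$
Nash's map [21], given by $F(\pi)_{sa}=(\pi_{sa}+g_{sa})/(1+G_s)$, sends the polytope of stationary strategies to itself. If $\|F(\pi)-\pi\|_\infty\le\xi$, then $|g_{sa}-\pi_{sa}G_s|\le(1+mD)\xi$. Since $\sum_a\pi_{sa}\Delta_{sa}=0$, it follows that
$$\sum_ag_{sa}^2=\sum_a(g_{sa}-\pi_{sa}G_s)\,\Delta_{sa}\le mD(1+mD)\,\xi.\tag{8}$$

The functions $Q_{sa}=L_0(\rho_{sa})$ are uniform limits of polynomials in $\pi$, and hence continuous. For this choice, (8) shows that every fixed point of $F$ is an equilibrium. In particular, equilibria exist for every discount function by Brouwer's theorem.

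### B.2 PPAD-membership in Theorem 2

Fix $\varepsilon>0$ and a constant $n$ with $\sum_{t>n}d(t)\le\varepsilon/2$. Take $Q_{sa}=\sum_{t\le n}d(t)\rho_{sa}(t)$, so that
$$0\le L_0(\rho_{sa})-Q_{sa}\le\varepsilon/2.$$
These functions are computable in polynomial time by (1). Changing every coordinate of $\pi$ by at most $\xi$ changes the law of play up to round $n$ by at most $nm\xi$ in total variation. So the $Q_{sa}$, and hence $F$, have polynomially bounded Lipschitz constants.

By (E2) and (8), finding $\pi$ with all $g_{sa}\le\varepsilon/2$ is in PPAD. Such a strategy is an $\varepsilon$-equilibrium. ∎

### B.3 FIXP-membership in Theorem 4

Let $d$ have finite rank, and let $P_\pi$ be the transition matrix induced by $\pi$. By (1) and (2), the vectors $\Lambda(\rho_s)$ solve a linear system with matrix $\mathrm{Id}-P_\pi\otimes M$. The entries of this matrix and of the right-hand side are rational affine functions of $\pi$. Since $(P_\pi\otimes M)^t=P_\pi^t\otimes M^t\to0$, the matrix is invertible for every stationary strategy.

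Determinants have division-free circuits constructible in polynomial time [2]. By Cramer's rule and (2), the functions $Q_{sa}=L_0(\rho_{sa})$ are therefore computed by a circuit of polynomial size that never divides by zero on the polytope of strategies. The same then holds for $F$, whose fixed points are equilibria by Appendix B.1. Hence the problem is in FIXP. ∎
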